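\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Injective morphisms from Segre products]{Injective morphisms from Segre products and from weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a product of at least two complex projective spaces, of total dimension $n$. We prove that the least $s$ for which there is an injective morphism $X\to\bP^s$ is $2n-1$. We prove a conjecture of Dufresne and Jeffries on Segre--Veronese varieties when all the degrees are equal and when $n=2$. We also show that every weighted projective space of dimension $n$ maps injectively to $\bP^{2n}$.
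\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an irreducible projective variety of dimension $n\ge1$ over $\bC$. A morphism is called injective if it is injective on closed points, and no condition is imposed on its differential. The {\sl injection dimension} $\gamma(X)$ is the least $s$ such that there is an injective morphism $X\to\bP^s$. If the morphism is required to be given by sections of a fixed line bundle $\cL$, we write $\gamma(X,\cL)$ instead.

A general projection gives $\gamma(X,\cL)\le2n+1$ for each very ample $\cL$. One further projection usually creates finitely many double points, and the problem is to get rid of all of them by a special choice of the centre. For curves this is the classical problem of cuspidal projections (see \cite{Pi}, \cite{B--V}).

In higher dimension the problem was studied by E. Dufresne and J. Jeffries, in connection with separating invariants (see \cite{D--J1}, \cite{D--J2}), and then by P. G\"orlach. In analogy with Whitney's embedding theorem, G\"orlach asks whether $\gamma(X)\le2n$ (see \cite{Go}, Question 1.1), and he examines two families of varieties in detail.

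The first family consists of the products
$$
X=\bP^{n_1}\times\dots\times\bP^{n_r},\qquad n_i\ge1,\qquad n=n_1+\dots+n_r.
$$
Dufresne and Jeffries conjectured that
\begin{equation}
\label{Conjecture}
\gamma\big(X,\cO_X(d_1,\dots,d_r)\big)\le2n
\end{equation}
for all positive $d_i$ (see \cite{D--J2}, Conjecture 4.9, as quoted in Section 2.1 of \cite{Go}). To our knowledge, the best results so far are the following (see \cite{Go}, Theorems 1.4 and 1.5).
\begin{itemize}
\item In general $2n-\min\{n_1,\dots,n_r\}\le\gamma(X)\le2n+1$.
\item Inequality \eqref{Conjecture} holds if $r=1$ (see \cite{Du}, Proposition 5.2.2).
\item If $r=2$, it holds for $\cO_X(1,1)$, for $\cO_X(d,1)$ on $\bP^1\times\bP^m$ and for $\cO_X(1,2)$ on $\bP^2\times\bP^2$. In the first case the value is $2n-1$.
\item If $r=3$, it holds for $\cO_X(1,1,1)$ on $\bP^1\times\bP^1\times\bP^m$.
\end{itemize}
In particular, these results give $\gamma(X)\le 2n$ for no product with four or more factors. Our first theorem determines the injection dimension of every product.

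\medbreak
\noindent
{\bf Theorem A.}
{\it Let $X=\bP^{n_1}\times\dots\times\bP^{n_r}$ with $r\ge2$, and let $n=\dim(X)$. Then
$$
\gamma(X)=\gamma\big(X,\cO_X(1,\dots,1)\big)=2n-1.
$$
Moreover, the tensors of rank at most $1$ in $\bC^{n_1+1}\otimes\dots\otimes\bC^{n_r+1}$ are separated by $2n$ explicit linear forms, and they cannot be separated by fewer than $2n$ polynomials of any degrees.}
\medbreak

Next we turn to the other line bundles on $X$.

\medbreak
\noindent
{\bf Theorem B.}
{\it Let $X=\bP^{n_1}\times\dots\times\bP^{n_r}$ and $n=\dim(X)$.
\begin{enumerate}
\item If $d\ge2$, then $\gamma\big(X,\cO_X(d,\dots,d)\big)=2n$.
\item If $X=\bP^1\times\bP^1$, then $\gamma\big(X,\cO_X(d_1,d_2)\big)\le4$ for all $d_1,d_2\ge1$. Equality holds if $\gcd(d_1,d_2)\ge2$.
\end{enumerate}}
\medbreak

Thus Inequality \eqref{Conjecture} holds whenever the $d_i$ are equal, and whenever $n=2$. We do not prove the whole conjecture: the case of unequal degrees with $n\ge3$ is not settled here.

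The second family consists of the weighted projective spaces. In \cite{Go} the inequality $\gamma(X)\le2n$ is proved for $X=\bP(1,q_1,\dots,q_n)$, provided that $\lcm(q_i,q_j)=\lcm(q_1,\dots,q_n)$ for all $i\ne j$. We remove all the restrictions on the weights.

\medbreak
\noindent
{\bf Theorem C.}
{\it Let $X=\bP(q_0,\dots,q_n)$ and $m=\lcm(q_0,\dots,q_n)$. Then $\gamma\big(X,\cO_X(km)\big)=2n$ for each $k\ge n+1$. In particular $\gamma(X)\le2n$.}
\medbreak

In Section \ref{sCones} we pass to affine cones, and in Section \ref{sLower} we obtain the lower bounds from their topology. Theorem A is proved in Section \ref{sSegre}: we regard a point of $X$ as an $r$--tuple of polynomials in one variable, and we recover it from the residues of a weighted sum of their logarithmic derivatives. In Section \ref{sPowers} we show how to replace a line bundle by its powers without using more than $2n+1$ sections. This gives the first part of Theorem B, and it is used again for the second part in Section \ref{sLines}. Section \ref{sWeighted} contains the proof of Theorem C.

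\section{Injective morphisms and affine cones}
\label{sCones}
Let $\cL$ be an ample line bundle on $X$. The cone over $(X,\cL)$ is the affine variety
$$
Y:=\operatorname{Spec}\bigoplus_{k\ge0}H^0\big(X,\cL^{k}\big),
$$
of dimension $n+1$. We denote its vertex by $o$. The open set $Y^*:=Y\setminus\{o\}$ is the complement of the zero section in the total space of $\cL^{-1}$. The action of the positive real numbers contracts $Y$ to $o$ in the Euclidean topology.

\begin{definition}
We denote by $\sigma(X,\cL)$ the least $s$ such that there is an injective morphism $Y\to\bA^s$.
\end{definition}

The components of such a morphism need not be homogeneous. The following fact is standard (see also Section 2.1 of \cite{Go}).

\begin{lemma}
\label{lCone}
Sections $f_0,\dots,f_s\in H^0\big(X,\cL\big)$ define an injective morphism $X\to\bP^s$ if and only if $f:=(f_0,\dots,f_s)\colon Y\to\bA^{s+1}$ is injective. In particular $\gamma(X,\cL)\ge\sigma(X,\cL)-1$.
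\end{lemma}
\begin{proof}
The points of $X$ are the $\bC^*$--orbits in $Y^*$, and $f(\rho y)=\rho f(y)$ for $\rho\in\bC^*$. Each of the two conditions implies $f^{-1}(0)=\{o\}$. When this holds, $f$ maps each orbit in $Y^*$ bijectively onto a punctured line. Hence $f$ is injective if and only if distinct orbits are mapped to distinct lines.
\end{proof}

An injective morphism $X\to\bP^s$ is finite, so the pull--back of $\cO_{\bP^s}(1)$ is ample. Therefore $\gamma(X)$ is the minimum of $\gamma(X,\cL)$ over the ample line bundles $\cL$.

We will use the following two known results. The first one is the Andreotti--Frankel theorem for possibly singular varieties (see \cite{Ha}).

\begin{theorem}
\label{tAffine}
If $V$ is a complex affine variety and $K$ is a field, then the singular cohomology $H^i(V,K)$ vanishes for $i>\dim(V)$.
\end{theorem}

\begin{theorem}[\cite{Go}, Theorem 1.2]
\label{tRoot}
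If $\cL$ is a line bundle on a complex projective variety $X$, then $\gamma(X,\cL^k)\ge2\dim(X)$ for each $k\ge2$.
\end{theorem}

\section{A lower bound}
\label{sLower}
If $f\colon Y\to\bA^s$ is injective, then the diagonal of $Y\times Y$ is cut out, as a set, by the $s$ equations $f_h(y)=f_h(y')$. Dufresne and Jeffries bound the number of such equations by means of local cohomology (see \cite{D--J1}, \cite{D--J2}). We use singular cohomology, in the spirit of the work of W. Bruns and R. Schw\"anzl on determinantal varieties (see \cite{B--S}). For morphisms to projective spaces the result is a statement of Barth type, closely related to the connectedness theorems in Section 9 of \cite{F--L}.

\begin{proposition}
\label{pLower}
Let $X$ be smooth and $\cL$ ample. Assume that $H^j(Y^*,K)\ne0$ for some field $K$ and some $j$ with $1\le j\le2n$. Then $\sigma(X,\cL)\ge2n+2-j$.
\end{proposition}
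\begin{proof}
All the cohomology groups have coefficients in $K$. The space $Y^*$ retracts onto a circle bundle over $X$, which is a closed connected oriented manifold of dimension $2n+1$. By Poincar\'e duality
$$
\dim H^{2n+1}(Y^*)=1,\qquad b:=\dim H^{2n+1-j}(Y^*)>0.
$$
Since $Y$ is contractible, $H^a(Y,Y^*)\cong H^{a-1}(Y^*)$ for $a\ge2$.

Set $W:=(Y\times Y)\setminus\{(o,o)\}$ and $i:=4n+3-j$. Since $Y\times Y$ is contractible and $W=(Y^*\times Y)\cup(Y\times Y^*)$, the K\"unneth formula for pairs gives
$$
H^i(W)\cong H^{i+1}(Y\times Y,W)\cong\bigoplus_{a+a'=i+1}H^a(Y,Y^*)\otimes H^{a'}(Y,Y^*).
$$
The two summands with $\{a,a'\}=\{2n+2,2n+2-j\}$ are distinct, and each of them has dimension $b$. Hence $\dim H^i(W)\ge2b$.

Let $U$ be the complement of the diagonal in $Y\times Y$. Then $W\setminus U$ is the diagonal of $Y^*\times Y^*$. It is closed in $W$, and it is a complex submanifold of codimension $n+1$ of the smooth open subset $Y^*\times Y^*\subseteq W$. By excision and the Thom isomorphism, the space
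$$
H^i(W,U)\cong H^{i-2n-2}(Y^*)=H^{2n+1-j}(Y^*)
$$
has dimension $b$. The exact sequence
$$
H^i(W,U)\longrightarrow H^i(W)\longrightarrow H^i(U)
$$
now shows that $H^i(U)\ne0$.

Finally, let $(f_1,\dots,f_s)\colon Y\to\bA^s$ be injective. Then $U$ is the union of the $s$ principal open subsets $\{f_h(y)\ne f_h(y')\}$ of $Y\times Y$. These sets and all their intersections are affine of dimension at most $2n+2$. By Theorem \ref{tAffine} and the Mayer--Vietoris spectral sequence, the cohomology of $U$ vanishes in degrees greater than $(2n+2)+(s-1)$. Therefore $4n+3-j\le2n+s+1$, which is the assertion.
\end{proof}

\begin{corollary}
\label{cLower}
Let $X$ be smooth and $\cL$ ample.
\begin{enumerate}
\item If $b_2(X)\ge2$, then $\sigma(X,\cL)\ge2n$. Consequently $\gamma(X)\ge2n-1$.
\item If $c_1(\cL)$ is divisible by a prime $\ell$ in $H^2(X,\bZ)$, then $\sigma(X,\cL)\ge2n+1$.
\end{enumerate}
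\end{corollary}
\begin{proof}
Consider the Gysin sequence
$$
H^1(Y^*,K)\longrightarrow H^0(X,K)\xrightarrow{\ c_1(\cL)\ }H^2(X,K)\longrightarrow H^2(Y^*,K).
$$
In case (1) take $K=\bQ$. The middle map is not surjective, so $H^2(Y^*,K)\ne0$. In case (2) take $K=\bZ/\ell\bZ$. The middle map is zero, so $H^1(Y^*,K)\ne0$. The bounds on $\sigma(X,\cL)$ follow from Proposition \ref{pLower}. The one in (1) holds for every ample $\cL$, so Lemma \ref{lCone} gives the bound on $\gamma(X)$.
\end{proof}

\section{The injection dimension of Segre products}
\label{sSegre}
In this section $X=\bP^{n_1}\times\dots\times\bP^{n_r}$ and $\cL=\cO_X(1,\dots,1)$. We identify $\bC^{n_i+1}$ with the space of polynomials
$$
p_i(t)=x_{i,0}+x_{i,1}t+\dots+x_{i,n_i}t^{n_i}.
$$
Thus $Y$ is the set of tensors $p_1\otimes\dots\otimes p_r$. Let $A$ be the set of $\alpha\in\bZ^r$ with $0\le\alpha_i\le n_i$ for all $i$, and write $\vert\alpha\vert:=\alpha_1+\dots+\alpha_r$. The monomials $x_\alpha:=x_{1,\alpha_1}\cdots x_{r,\alpha_r}$, $\alpha\in A$, are a basis of $H^0\big(X,\cL\big)$.

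Set
$$
\lambda_i:=\prod_{j<i}(n_j+1),\qquad \lambda(\alpha):=\sum_{i=1}^r\lambda_i\alpha_i.
$$
The function $\lambda\colon A\to\bZ$ is injective, by the uniqueness of mixed radix expansions. For $0\le h\le n$ we define the linear forms
$$
P_h:=\sum_{\vert\alpha\vert=h}x_\alpha,\qquad Q_h:=\sum_{\vert\alpha\vert=h}\lambda(\alpha)x_\alpha.
$$
Their generating polynomials are
\begin{equation}
\label{Generating}
\begin{gathered}
P(t):=\sum_{h=0}^nP_ht^h=\prod_{i=1}^rp_i(t),\\
Q(t):=\sum_{h=0}^nQ_ht^h=t\sum_{i=1}^r\lambda_i\,p_i'(t)\prod_{j\ne i}p_j(t).
\end{gathered}
\end{equation}
Notice that $Q_0=0$ and $Q_n=\lambda(n_1,\dots,n_r)P_n$.

For $r=2$ these data amount to the product and the Jacobian of two binary forms, which are known to determine their tensor product (see \cite{A--C}). The choice of the $\lambda_i$ makes a single polynomial $Q$ sufficient for any number of factors.

\begin{proposition}
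\label{pSegre}
The $2n$ linear forms $P_0,\dots,P_n,Q_1,\dots,Q_{n-1}$ define an injective morphism $Y\to\bA^{2n}$.
\end{proposition}
\begin{proof}
Assume that the forms take the same values at $T=p_1\otimes\dots\otimes p_r$ and at $\widetilde T=\widetilde p_1\otimes\dots\otimes\widetilde p_r$. Then the two tensors have the same polynomials $P$ and $Q$. If $P=0$, then $T=\widetilde T=0$.

If $P\ne0$, then all the $p_i$ and $\widetilde p_i$ are non--zero, and Equalities \eqref{Generating} give
\begin{equation}
\label{Logarithmic}
\sum_{i=1}^r\lambda_i\frac{p_i'(t)}{p_i(t)}=\frac{Q(t)}{tP(t)}=\sum_{i=1}^r\lambda_i\frac{\widetilde p_i{}'(t)}{\widetilde p_i(t)}.
\end{equation}
Taking residues at any $c\in\bC$ we obtain
$$
\lambda(\ord_cp_1,\dots,\ord_cp_r)=\lambda(\ord_c\widetilde p_1,\dots,\ord_c\widetilde p_r).
$$
Both arguments lie in $A$, hence they coincide. So $p_i$ and $\widetilde p_i$ have the same roots with the same multiplicities, and $\widetilde p_i=\rho_ip_i$ for some $\rho_i\in\bC^*$. Comparing the two expressions of $P$ we find $\rho_1\cdots\rho_r=1$, whence $\widetilde T=T$.
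\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{pSegre} and Lemma \ref{lCone} give $\sigma(X,\cL)\le2n$ and $\gamma(X)\le\gamma(X,\cL)\le2n-1$. Since $b_2(X)=r\ge2$, Corollary \ref{cLower} gives $\sigma(X,\cL)\ge2n$ and $\gamma(X)\ge2n-1$.
\end{proof}

A linear map is injective on $Y$ exactly when its kernel contains no tensor of rank $1$ or $2$. Thus we also obtain the following result.

\begin{corollary}
Let $r\ge2$. The least codimension of a linear subspace of $\bC^{n_1+1}\otimes\dots\otimes\bC^{n_r+1}$ whose non--zero elements all have rank at least $3$ is $2(n_1+\dots+n_r)$.
\end{corollary}

\begin{remark}
For $X=\bP^1\times\bP^1\times\bP^1$ we have $(\lambda_1,\lambda_2,\lambda_3)=(1,2,4)$, and the injective morphism $X\to\bP^5$ is given by
\begin{gather*}
x_{000},\qquad x_{100}+x_{010}+x_{001},\qquad x_{110}+x_{101}+x_{011},\qquad x_{111},\\
x_{100}+2x_{010}+4x_{001},\qquad 3x_{110}+5x_{101}+6x_{011}.
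\end{gather*}
This corrects an example in Section 2.1 of the arXiv version of \cite{Go}, where the value $\gamma\big(X,\cO_X(1,1,1)\big)=6$ is stated.
\end{remark}

\section{Powers of a line bundle}
\label{sPowers}
Dufresne maps $\bP^n$ injectively to $\bP^{2n}$ by adding up monomials $z_i^{d-1}z_j$ along the diagonals of a triangle (see \cite{Du}, Proposition 5.2.2). If $z_a$ is the first non--zero coordinate of a point, then the point is already determined by the sums with $i+j\le n+a$. We use the remaining $n-a$ sums to carry $n-a$ further functions.

\begin{proposition}
\label{pPowers}
Let $\cL$ be a line bundle on $X$, and let
$$
z_0,\dots,z_n,w_0,\dots,w_{n-1}\in H^0\big(X,\cL\big)
$$
be sections such that $z_0,\dots,z_n$ have no common zero. For $0\le a\le n$ set
$$
X_a:=\{\ z_0=\dots=z_{a-1}=0,\ z_a\ne0\ \}.
$$
Assume that, for each $a$, the points of $X_a$ are separated by the functions
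$$
z_j/z_a\quad(a<j\le n),\qquad w_j/z_a\quad(a\le j<n).
$$
Then $\gamma(X,\cL^d)\le2n$ for each $d\ge2$.
\end{proposition}
\begin{proof}
For $0\le h\le2n$ we define the following section of $\cL^d$:
\begin{equation}
\label{Triangle}
f_h:=\sum_{\substack{0\le i\le j\le n\\ i+j=h}}z_i^{d-1}z_j\ +\sum_{\substack{0\le i\le j\le n-1\\ 2n+i-j=h}}z_i^{d-1}w_j.
\end{equation}
Since $d\ge2$, all the terms with $i<a$ vanish on $X_a$. A term with $i\ge a$ has $h\ge2a$ if it belongs to the first sum, and $h\ge n+a+1$ if it belongs to the second one. Hence on $X_a$ we have $f_h=0$ for $h<2a$, while $f_{2a}=z_a^d$ vanishes nowhere. The sets $X_a$ cover $X$, so the $f_h$ define a morphism $X\to\bP^{2n}$, and the images of distinct $X_a$ are disjoint.

It remains to prove injectivity on each $X_a$. Write $\zeta_j:=z_j/z_a$ and $\omega_j:=w_j/z_a$. If $a<j\le n$, then the second sum does not contribute to $f_{a+j}$ on $X_a$, and
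$$
\frac{f_{a+j}}{f_{2a}}=\zeta_j+\sum_{a<i\le(a+j)/2}\zeta_i^{d-1}\zeta_{a+j-i}.
$$
The last sum involves only $\zeta_{a+1},\dots,\zeta_{j-1}$. By increasing induction on $j$, the image of a point of $X_a$ determines all the $\zeta_j$.

If $a\le j<n$, then on $X_a$ we have
$$
\frac{f_{2n+a-j}}{f_{2a}}=G_j(\zeta_{a+1},\dots,\zeta_n)+\omega_j+\sum_{l=1}^{n-1-j}\zeta_{a+l}^{d-1}\omega_{j+l},
$$
where the polynomial $G_j$ comes from the first sum in \eqref{Triangle}. By decreasing induction on $j$, the image also determines $\omega_{n-1},\dots,\omega_a$. By hypothesis it determines the point.
\end{proof}

\begin{proof}[Proof of Theorem B (1)]
With the notation of Section \ref{sSegre}, take $z_j:=P_j$ and $w_j:=Q_j$. The $P_j$ have no common zero on $X$, because a product of non--zero polynomials is non--zero.

At a point of $X_a$ we have $\ord_0P=a$. Equality \eqref{Logarithmic} shows that $Q/P$ is regular at $t=0$, hence $P_j=Q_j=0$ for $j<a$. Thus the functions listed in Proposition \ref{pPowers} determine the image of the point under the morphism $X\to\bP^{2n-1}$ induced by Proposition \ref{pSegre}. This morphism is injective, so they separate the points of $X_a$.

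We obtain $\gamma\big(X,\cO_X(d,\dots,d)\big)\le2n$. The opposite inequality is Theorem \ref{tRoot}.
\end{proof}

\begin{remark}
Lemma \ref{lCone} and Corollary \ref{cLower} (2) now give $\sigma\big(X,\cO_X(d,\dots,d)\big)=2n+1$ for $d\ge2$. So, as for $d=1$, nothing is gained on the cone by allowing arbitrary polynomials.
\end{remark}

\section{The product of two lines}
\label{sLines}
Let $X=\bP^1\times\bP^1$, with affine coordinates $x$ and $y$ on the two factors. We regard the sections of $\cO_X(e_1,e_2)$ as polynomials of degree at most $e_1$ in $x$ and at most $e_2$ in $y$.

We start with coprime integers $1\le e_1<e_2$. Set $\varepsilon:=0$ if $e_1=1$ and $\varepsilon:=1$ otherwise, and define
\begin{gather*}
g_0:=1,\qquad g_1:=x^{e_1},\qquad g_2:=y^{e_2},\qquad g_3:=x^{e_1}y^{e_2}+xy,\\
g_4:=(x^{e_1}+1)y+\varepsilon(y^{e_2}+1)x.
\end{gather*}

\begin{lemma}
\label{lCoprime}
The sections $g_0,\dots,g_4$ of $\cO_X(e_1,e_2)$ define an injective morphism $X\to\bP^4$.
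\end{lemma}
\begin{proof}
The section $g_0$ is non--zero exactly on $\bA^2$. The image of $(x,y)\in\bA^2$ determines $x^{e_1}$, $y^{e_2}$ and $xy=g_3-g_1g_2$.

If $xy\ne0$, these three values determine the point. Indeed, another point with the same values is $(\zeta x,\zeta^{-1}y)$ with $\zeta^{e_1}=\zeta^{e_2}=1$, whence $\zeta=1$. If $x=0$, then $y=g_4$. If $y=0$, then $x$ is either $g_1$ or $g_4$, according to whether $e_1=1$ or not.

The images of the remaining points are obtained by taking leading coefficients. For finite $x$ and $y$ they are
\begin{gather*}
(\infty,y)\mapsto[0:1:0:*:y],\qquad (x,\infty)\mapsto[0:0:1:x^{e_1}:\varepsilon x],\\
(\infty,\infty)\mapsto[0:0:0:1:0].
\end{gather*}
These images are well defined and pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem B (2)]
If $d_1=d_2$, the assertion follows from Theorem A and Theorem B (1). Otherwise we can assume $(d_1,d_2)=(de_1,de_2)$, with $e_1<e_2$ coprime. The case $d=1$ is Lemma \ref{lCoprime}.

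If $d\ge2$, we apply Proposition \ref{pPowers} to $\cL=\cO_X(e_1,e_2)$ and
$$
z_0:=g_1-g_2,\qquad z_1:=g_0,\qquad z_2:=g_3,\qquad w_0:=g_4,\qquad w_1:=g_1.
$$
The only common zero of $z_0$ and $z_1$ is $(\infty,\infty)$, where $z_2\ne0$. So the $z_j$ have no common zero and $X_2$ is a single point.

The set $X_1$ is the curve $x^{e_1}=y^{e_2}$ in $\bA^2$. On it $z_2/z_1$ and $w_1/z_1$ determine $x^{e_1}$, $y^{e_2}$ and $xy$. If $x^{e_1}=0$, the point is the origin. Otherwise $xy\ne0$, and the point is determined as in the proof of Lemma \ref{lCoprime}.

Finally, our five sections span the same space as $g_0,\dots,g_4$, so the hypothesis on $X_0$ follows from Lemma \ref{lCoprime}. Thus $\gamma(X,\cL^d)\le4$, and equality holds by Theorem \ref{tRoot}.
\end{proof}

\section{Weighted projective spaces}
\label{sWeighted}
Let $X=\bP(q_0,\dots,q_n)$. Its points are the orbits in $\bC^{n+1}\setminus\{0\}$ of the action $\tau\cdot x:=(\tau^{q_0}x_0,\dots,\tau^{q_n}x_n)$ of $\bC^*$. We denote by $\mu_g\subseteq\bC^*$ the group of $g$--th roots of unity. Set $m:=\lcm(q_0,\dots,q_n)$ and $N:=km$ with $k\ge n+1$.

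As in \cite{Du} and \cite{Go}, we add up monomials so that the coordinates of a point can be recovered one at a time. For arbitrary weights, the power of $x_c$ that has to be recovered depends on which of the previous coordinates are non--zero. For this reason we use one monomial for each possible support.

Let $0\le c\le n$ and $J\subseteq\{0,\dots,c-1\}$. Let $g_J$ be the greatest common divisor of $N$ and of the $q_j$ with $j\in J$; in particular $g_\emptyset=N$. Set
$$
e_{J,c}:=g_J/\gcd(g_J,q_c).
$$

\begin{lemma}
\label{lMonomial}
There is a monomial of weighted degree $N$ of the form
$$
u_{J,c}=x_c^{e_{J,c}}\prod_{j\in J}x_j^{a_j},\qquad a_j\ge1.
$$
\end{lemma}
\begin{proof}
If $J=\emptyset$, take $x_c^{N/q_c}$. Otherwise $g_J=\gcd(q_j\,\vert\,j\in J)$, and $e_{J,c}q_c=\lcm(g_J,q_c)$ divides $m$. Since $g_J$ divides $N-e_{J,c}q_c$, there are integers $a_j$ with
$$
\sum_{j\in J}a_jq_j=N-e_{J,c}q_c.
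$$
Fix $j_0\in J$. We can add any multiple of $m/q_j$ to $a_j$, provided that we subtract the same multiple of $m/q_{j_0}$ from $a_{j_0}$. So we can assume $1\le a_j\le m/q_j$ for all $j\ne j_0$. Then $a_{j_0}q_{j_0}\ge N-\vert J\vert m\ge N-nm>0$.
\end{proof}

Fix such monomials and define, for $0\le h\le2n$,
$$
f_h:=\sum_{2c-\vert J\vert=h}u_{J,c}.
$$

\begin{proposition}
\label{pWeighted}
The non--empty fibres of $f:=(f_0,\dots,f_{2n})\colon\bC^{n+1}\to\bC^{2n+1}$ are the orbits of $\mu_N$.
\end{proposition}
\begin{proof}
The map $f$ is $\mu_N$--invariant. Assume $f(x)=f(x')$. We prove by induction on $c=0,\dots,n+1$ that $x'$ can be moved inside its $\mu_N$--orbit so that $x_i'=x_i$ for all $i<c$. For $c=0$ there is nothing to prove.

Assume that this has been achieved for some $c\le n$, and set
$$
S:=\{\ i<c\ \vert\ x_i\ne0\ \},\qquad h:=2c-\vert S\vert.
$$
Let $u_{J,b}$ be a summand of $f_h$. If $b<c$, then it takes the same value at $x$ and at $x'$. If $b\ge c$ and $u_{J,b}$ is non--zero at one of the two points, then $J\cap\{0,\dots,c-1\}\subseteq S$. Hence $\vert J\vert\le\vert S\vert+b-c$, and
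$$
h=2b-\vert J\vert\ge h+(b-c).
$$
This forces $b=c$ and $J=S$. Therefore $f_h(x)=f_h(x')$ implies $u_{S,c}(x)=u_{S,c}(x')$.

Cancelling the non--zero factors $x_j=x_j'$, $j\in S$, we obtain $x_c^{e}=(x_c')^{e}$, where $e:=e_{S,c}$. The map $\tau\mapsto\tau^{q_c}$ sends $\mu_{g_S}$ onto $\mu_e$, so there is $\tau\in\mu_{g_S}\subseteq\mu_N$ with $\tau^{q_c}x_c'=x_c$. This $\tau$ does not change $x_i'$ for $i<c$, because either $x_i'=0$ or $g_S$ divides $q_i$. Replacing $x'$ with $\tau\cdot x'$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{pWeighted} we have $f^{-1}(0)=\{0\}$, so the sections $f_h$ of $\cO_X(N)$ define a morphism $X\to\bP^{2n}$. If $f(x')=\rho f(x)$ with $\rho\in\bC^*$, choose $\tau$ with $\tau^N=\rho$. Then $f(x')=f(\tau\cdot x)$, so $x$ and $x'$ represent the same point of $X$. Hence $\gamma\big(X,\cO_X(N)\big)\le2n$.

The sheaf $\cO_X(m)$ is freely generated by $x_i^{m/q_i}$ on the open set $x_i\ne0$. Thus it is a line bundle and $\cO_X(N)\cong\cO_X(m)^k$. Since $k\ge2$, Theorem \ref{tRoot} gives the opposite inequality.
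\end{proof}

\end{document}
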